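\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hep}{\mathrm{Hep}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\fm}{\mathfrak{m}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\bf A short proof of the tame and norm relations for special cycles on orthogonal Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{Abstract}}
\medskip

We give a short proof of Zhao's tame and norm relations for unitary cycles on odd orthogonal Shimura varieties. Both follow from one vanishing criterion for the constant term. The conductors in the norm relation are read off from a congruence for a determinant, which holds at split and inert places alike.

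\tableofcontents

\section{Introduction}

Heegner points satisfy two distribution relations, one when a new prime enters the conductor and one when the conductor runs through the powers of a fixed prime. Cornut \cite{cornut2018} studied a higher dimensional analogue, the cycles attached to an embedding $U(n)\subset SO(2n+1)$. For these cycles Zhao proved a tame relation at split places and a norm relation at inert places \cite[Theorems 3.6 and 4.5]{zhao}. He deduced them from abstract relations for general reductive groups \cite[Theorems 3.3 and 4.4]{zhao}. We reprove these four results. The global ones are Theorems \ref{tame} and \ref{norm} below, and the second now covers split places too.

The proof in \cite{zhao} has three substantial inputs. Both relations rest on Boumasmoud's seed relation \cite{seed}, which is proved by embedding the $U$-operators and the spherical Hecke algebra in the Iwahori--Hecke algebra. The norm relation also needs Cornut's analysis of the orbits of $U(n)$ on the building of $SO(2n+1)$ \cite{cornut2011}, and a case of the stabilizer conjecture proved in the appendix of \cite{zhao}. We assume none of the three.

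Our tool is the constant term, which sums a function on $G/K$ along the orbits of a maximal unipotent subgroup. An extreme point argument shows that it is injective on Iwahori invariant functions. For the tame relation we apply this to the Levi subgroup $M$ centralizing the minuscule cocharacter $\mu$, where it is only the injectivity of the Satake transform. Away from $MK/K$ the group $\mathbb{F}_q^{*}$ acts freely through $\mu$, and this gives a formula for the required cycle. For the norm relation we apply it to $G$ itself, and obtain the necessary case of the seed relation in a few lines. The conductors then come from linear algebra.

Several ideas are borrowed. The injectivity statement is a version of the theorem of Borel and Casselman on Iwahori fixed vectors and Jacquet modules \cite{borel,casselman}, and our proof is a metric form of the usual triangularity argument (compare \cite{cartier,hkp}). The identity that we get on $M$ is B\"ultel's relation (see \cite[section 2]{wed} and \cite[section 1.1]{seed}). The seed relation is a lift of that identity, and our point is that the tame relation does not need the lift. Working modulo $q-1$ goes back at least to \cite{horizontal}, and the use of $\mu(\mathbb{F}_q^{*})$ is taken from \cite{zhao}, where it is applied to the cosets defining a $U$-operator. Discarding the free orbits on all of $G/K$ is in the spirit of Smith theory \cite{tv}. The open orbit argument in Lemma \ref{comparison} comes from Loeffler \cite{loeffler} and \cite{zhao}. Cai, Fan and Lai \cite{cfl} have a different approach to tame relations, through the relative Satake isomorphism.

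As in \cite{zhao}, Hecke operators act on cycles by the double coset formula. Shah \cite{shah} has given examples where this differs from the action of geometric Hecke correspondences, and we make no claim about the latter.

Section 2 fixes the global and local notation and proves the vanishing criterion. Sections 3 and 4 treat the tame and the norm relation. Each begins with the abstract relation and then realizes it on special cycles.

\section{General setup}

\subsection{Global setting}
\label{global}

Let $E$ be a CM quadratic extension of a totally real field $F$. Let $(V,\phi)$ be a quadratic $F$-space of dimension $2n+1$, of signature $(2n-1,2)$ at one real place and positive definite at the others. Let $W\subset V$ be an $E$-hermitian hyperplane, so that $\phi(ax,y)=\phi(x,\overline{a}y)$ for $a\in E$ and $x,y\in W$. Write $\mathbf{G}$, $\mathbf{H}$, $\mathbf{T}^1$ for the Weil restrictions to $\mathbb{Q}$ of $SO(V)$, $U(W)$ and the norm one torus of $E/F$. At a finite place $v$ of $F$, put $G_v=SO(V)(F_v)$, $H_v=U(W)(F_v)$ and $H_v^{der}=SU(W)(F_v)$.

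Fix a sufficiently small level $K\subset\mathbf{G}(\Af)$. The special cycle $Z_K(g)$ is the image of $Y\times gK$ in $Sh_{\mathbf{G}}(K)$, where $Y$ is the symmetric domain of $\mathbf{H}$. The Hecke and Galois actions that appear in the theorems are as follows (see \cite[section 5]{cornut2018}).

$\bullet$ The set $Z_K(\mathbf{G},\mathbf{H})$ of special cycles is $\mathbf{H}(\mathbb{Q})\backslash\mathbf{G}(\Af)/K$. For a coefficient ring $R$, a double coset $\coprod_j\gamma_jK$ acts on the right of $R[Z_K(\mathbf{G},\mathbf{H})]$ by $Z_K(g)\mapsto\sum_jZ_K(g\gamma_j)$.

$\bullet$ Let $E[\infty]$ be the union of the ring class fields of $E$, and normalize the Artin map by geometric Frobenius elements. Through $a\mapsto a/\overline{a}$ it induces an isomorphism $\mathrm{Art}^1:\mathbf{T}^1(\Af)/\mathbf{T}^1(\mathbb{Q})\to\mathrm{Gal}(E[\infty]/E)$. By Deligne's reciprocity law \cite{deligne}, special cycles are defined over $E[\infty]$ and
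\begin{equation}\label{rec}
\mathrm{Art}^1(\det s)\,Z_K(g)=Z_K(sg)\qquad(s\in\mathbf{H}(\Af)).
\end{equation}

Fix a base cycle $z=Z_K(g)$ and a finite set $S$ of finite places of $F$, containing those above $2$, with $K=K_S\times\prod_{v\notin S}K_v$. For $v\notin S$ we require that $v$ be unramified in $E$, that $g_v\in K_v$, and that $K_v$ and $K_v\cap H_v$ be hyperspecial.

For $v\notin S$ with uniformizer $\pi_v$, let $U_v^1(c)$ be the group of norm one units $t\in\bO_{E_v}$ with $t\equiv1\bmod\pi_v^c$. It is also the group of all $a/\overline{a}$ with $a\in(\bO_{F_v}+\pi_v^c\bO_{E_v})^*$: use Hilbert 90 if $c=0$, and $a=1+t$ if $c>0$. For an ideal $\fm$ prime to $S$, put
\[U^1(\fm)=U_S^1\times\prod_{v\notin S}U_v^1(v(\fm)),\]
and let $E[\fm]$ be the fixed field of $\mathrm{Art}^1(U^1(\fm))$. Here the compact open group $U^1_S$ is chosen so small that $U^1(\bO_F)$ meets the discrete group $\mathbf{T}^1(\mathbb{Q})$ trivially and lies in $\det(gKg^{-1}\cap\mathbf{H}(\Af))$.

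Consider families $y=(y_v)_{v\notin S}$ with $y_v\in R[H_v^{der}\backslash G_v/K_v]$ and $y_v=[1]$ for almost all $v$. Define a cycle $Z(y)$ by extending $([\gamma_v])_v\mapsto Z_K(g_S,(\gamma_v)_v)$ multilinearly. By (\ref{rec}) this is well defined, and it carries the action of $\det H_v=H_v/H_v^{der}$ on $y_v$ to the Galois action. It also commutes with the Hecke operators outside $S$.

\begin{lem}[\textbf{local-global}]\label{locglo}
Suppose that each $y_v$ is fixed by $U_v^1(v(\fm))$. Then $Z(y)$ is defined over $E[\fm]$. If $\fm=\fm'v^i$, its trace to $E[\fm']$ is obtained by replacing $y_v$ with its trace under $U_v^1(v(\fm'))/U_v^1(v(\fm))$.
\end{lem}

\begin{proof}
An element of $U^1(\fm)$ is $\det s$ for some $s\in gKg^{-1}\cap\mathbf{H}(\Af)$. This $s$ fixes $g_SK_S$ and every $y_v$, so (\ref{rec}) gives the first claim. The second holds because $\mathrm{Art}^1$ is injective on $U^1(\bO_F)$, whence $\mathrm{Gal}(E[\fm]/E[\fm'])=U^1(\fm')/U^1(\fm)$.
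\end{proof}

\subsection{Local setting (the constant term)}
\label{local}

Here and in sections \ref{abstamesec} and \ref{absnormsec}, $F$ is a $p$-adic field with integers $\bO$, uniformizer $\pi$ and residue field $\mathbb{F}_q$. Let $\mathbf{G}$ be a reductive group scheme over $\bO$ with a Borel subgroup $\mathbf{B}=\mathbf{T}\mathbf{N}$ and opposite Borel subgroup $\overline{\mathbf{B}}\supset\mathbf{T}$. Let $\rho$ be the half sum of the positive absolute roots, and $\Lambda$ the group of cocharacters of $\mathbf{T}$ defined over $F$. Italic letters denote $F$-points. Put $K=\mathbf{G}(\bO)$, and let $I\subset K$ be the preimage of $\mathbf{B}(\mathbb{F}_q)$. We use the standard decompositions \cite[section 3]{tits}
\[G=\coprod_{\lambda\in\Lambda}N\lambda(\pi)K=\coprod_{\lambda\in\Lambda}I\lambda(\pi)K,\qquad I=\mathbf{N}(\bO)\,(I\cap\overline{\mathbf{B}}(\bO)).\]

Let $R$ be a subring of $\mathbb{C}$ containing $q^{-1}$. We view elements of $R[G/K]$ as finitely supported functions, and write $[g]$ for the basis element at $gK$. The left action of $G$ commutes with the right action of the Hecke algebra $R[K\backslash G/K]$. The \textbf{constant term} is the linear map
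\[\ct:R[G/K]\longrightarrow R[\Lambda],\qquad[u\lambda(\pi)]\longmapsto e^{\lambda}\quad(u\in N).\]
For a Hecke operator $A$ put $\ct(A)=\ct([1]A)$. Translation by $u\lambda(\pi)$ multiplies constant terms by $e^\lambda$, so
\begin{equation}\label{mult}
\ct(fA)=\ct(f)\,\ct(A).
\end{equation}
The Satake transform $\mathrm{Sat}(A)$ is by definition the image of $\ct(A)$ under $e^\lambda\mapsto q^{-\langle\rho,\lambda\rangle}e^\lambda$. We regard it as a function on the dual torus $\widehat{T}$.

Fix a dominant $\mu\in\Lambda$ and put
\[\tau=\mu(\pi),\qquad D=q^{\langle2\rho,\mu\rangle}=[\mathbf{N}(\bO):\tau\mathbf{N}(\bO)\tau^{-1}].\]
Let $r_\mu$ be the representation of ${}^LG$ that is irreducible of highest weight $\mu$ on $\widehat{G}$, with the Frobenius $\sigma$ acting trivially on the highest weight line. The Hecke polynomial $\Hep_\mu(X)=\sum_iA_iX^i$ is defined, through the Satake isomorphism \cite{cartier}, by
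\[\sum_i\mathrm{Sat}(A_i)(\hat t)\,X^i=\det\bigl(X-q^{\langle\rho,\mu\rangle}r_\mu(\hat t\rtimes\sigma^{-1})\bigr)\qquad(\hat t\in\widehat{T}).\]
We take $R$ large enough for the $A_i$ to be defined over it. The ring $\mathbb{Z}[q^{\pm1/2}]$ always suffices, and $\mathbb{Z}[q^{-1}]$ suffices if $\mu$ is minuscule \cite[section 2.8]{wed}. The relations proved below pass to any $R$-algebra by extension of scalars.

The highest weight line shows that $q^{\langle\rho,\mu\rangle}e^\mu$ is a root of $\sum_i\mathrm{Sat}(A_i)X^i$. Equivalently,
\begin{equation}\label{root}
\sum_iD^ie^{i\mu}\,\ct(A_i)=0.
\end{equation}
This is all we need to know about the Hecke polynomial.

\begin{lem}[\textbf{vanishing}]\label{vanish}
If $f\in R[G/K]$ is $I$-invariant and $\ct(f)=0$, then $f=0$.
\end{lem}

\begin{proof}
View $G/K$ inside the extended Bruhat--Tits building, a CAT(0) space on which $G$ acts by isometries \cite[section 2]{tits}. The points $\lambda(\pi)K$ lie in an apartment $\mathcal{A}$, and $I$ fixes a nonempty open subset of $\mathcal{A}$. Avoiding countably many hyperplanes, choose $a$ in this subset whose distances to the points $\lambda(\pi)K$ are all different. Then two points of $G/K$ are equidistant from $a$ exactly when they lie in the same $I$-orbit.

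For $x\in\mathcal{A}$ and $u\in N$ we have $d(a,ux)\geq d(a,x)$. Indeed, let $\xi$ be a vector of $\mathcal{A}$ pointing into the chamber at infinity of $B$, so that $u$ fixes $x+t\xi$ for large $t$. The function $t\mapsto d(a+t\xi,u(x+t\xi))$ is convex, as is the distance between any two geodesics in a CAT(0) space. It equals $d(a,x)$ for large $t$, so it is at least $d(a,x)$ at $t=0$.

Suppose $f\neq0$, and take a point $x$ of its support farthest from $a$. By $I$-invariance we may assume $x=\lambda(\pi)K$. By the inequality, every point of the support in $Nx$ is as far from $a$ as $x$ is, and so lies in $Ix$. The coefficient of $e^\lambda$ in $\ct(f)$ is therefore $|Nx\cap Ix|\,f(x)\neq0$.
\end{proof}

\section{Tame relation}

This section uses Lemma \ref{vanish} only for functions invariant under a hyperspecial subgroup. In that case the lemma is the injectivity of the Satake transform.

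\subsection{Abstract relation}
\label{abstamesec}

Keep the notation of section \ref{local}. Assume that $\mathbf{G}$ is split and $\mu$ is minuscule, and embed $\mathbb{F}_q^*$ in $\bO^*$ by Teichm\"uller representatives.

\begin{thm}[\textbf{abstract tame relation}]\label{abstame}
There is an element $y\in R[G/K]$, fixed by $\mu(1+\pi\bO)$, such that
\[\sum_{a\in\mathbb{F}_q^*}\mu(a)y=\Hep_\mu(\tau)[1]:=\sum_i[\tau^i]A_i.\]
\end{thm}

\begin{proof}
Let $\mathbf{M}$ be the centralizer of $\mu$, and let $\mathbf{U}\subset\mathbf{N}$ be the product of the root groups with $\langle\alpha,\mu\rangle=1$. As $\mu$ is minuscule, $\mathbf{U}\mathbf{M}$ is a parabolic subgroup, and $U$ is an $F$-vector space on which conjugation by $\mu(a)$ is multiplication by $a$. We have $G=UMK$ and $UM\cap K=\mathbf{U}(\bO)\mathbf{M}(\bO)$. Hence the $U$-orbit of any $x\in G/K$ contains exactly one point $r(x)$ of $MK/K=M/\mathbf{M}(\bO)$. The map $r$ is $M$-equivariant, and we extend it linearly. Put
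\[f=\sum_iD^i[\tau^i]A_i.\]
Since $\tau$ is central in $M$, both $f$ and $r(f)$ are $\mathbf{M}(\bO)$-invariant. The constant term of $r(f)$ for the group $\mathbf{M}$ is $\ct(f)$, which is zero by (\ref{mult}) and (\ref{root}). Lemma \ref{vanish} for $\mathbf{M}$ gives $r(f)=0$.

The group $\mu(\bO^*)$ fixes $MK/K$ pointwise, and $\mathbb{F}_q^*$ acts freely through $\mu$ on the complement. To see this, suppose that $\mu(a)$ fixes $x=u\,r(x)$, with $u\in U$ and $1\neq a\in\mathbb{F}_q^*$. Then the vector $(a-1)u$ fixes $r(x)$. Since $a-1$ is a unit, we may conjugate by $\mu(a-1)^{-1}$ and find that $u$ fixes $r(x)$. Thus $x=r(x)$.

Let $\Sigma$ be a set of representatives for the orbits in the complement, and put
\[y_0=\sum_{x\in\Sigma}f(x)\bigl([x]-[r(x)]\bigr)+\sum_i\frac{1-D^i}{q-1}\,[\tau^i]A_i.\]
The fractions are integers because $D$ is a power of $q$. The operator $\sum_a\mu(a)$ sends the first sum to $f-r(f)=f$ and the second to $\Hep_\mu(\tau)[1]-f$. So $y_0$ satisfies the required identity. The right side of the identity is fixed by the pro-$p$ group $\mu(1+\pi\bO)$, and $p$ is invertible in $R$. We may therefore take for $y$ the average of $y_0$ over this group.
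\end{proof}

Now let $\mathbf{H}\subset\mathbf{G}_F$ be a closed subgroup containing the image of $\mu$, with a character $\nu$ such that $\nu\circ\mu=\mathrm{id}$. Let $H^d\subset H(1)\subset H(0)$ be the preimages in $H$ of $\{1\}\subset1+\pi\bO\subset\bO^*$ under $\nu$.

\begin{cor}\label{reltame}
In $R[H^d\backslash G/K]$, the element $\Hep_\mu(\tau)[1]$ is the trace under $H(0)/H(1)$ of an $H(1)$-invariant element.
\end{cor}

\begin{proof}
An element $h\in H$ acts on this module as $\mu(\nu(h))$ does. Take the image of $y$.
\end{proof}

\subsection{Realization}

We return to the notation of section \ref{global}. Let $R$ be a ring in which the residue characteristic of every $v\notin S$ is invertible, for instance an $l$-adic integer ring when $S$ contains the places above $l$.

Let $v\notin S$ split in $E$, and choose a place $v^+$ above it. This identifies $H_v$ with $GL(W\otimes_EE_{v^+})$, and $U_v^1(0)\supset U_v^1(1)$ with $\bO_{F_v}^*\supset1+\pi_v\bO_{F_v}$. Choose a basis in which $K_v\cap H_v=GL_n(\bO_{F_v})$, and put $\mu_v(a)=\mathrm{diag}(a,1,\dots,1)$. Then $\det\circ\mu_v=\mathrm{id}$. The weights of $\mu_v$ on $V_v$ are $1,0,\dots,0,-1$, so it is minuscule. It represents the Shimura cocharacter at $v$, and its Hecke polynomial $\Hep_v$ is that of the Shimura datum \cite[section 10.2]{cornut2018}.

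We check that $\mu_v$ is integral. We have $K_v=SO(L)$ for a lattice $L$ that is self-dual for a multiple of $\phi$, and the group scheme $SO(L)$ is split. As $v$ is odd, $L$ is the orthogonal sum of the eigenlattices of $\mu_v(-1)\in K_v$. The $(-1)$-eigenlattice is self-dual in a hyperbolic plane, so it has a basis of isotropic vectors, and these are weight vectors for $\mu_v$. Hence $\mu_v$ is a cocharacter of the group scheme $SO(L)$, and it is dominant for a suitable Borel pair.

Corollary \ref{reltame} now gives a $U_v^1(1)$-invariant element $y_v\in R[H_v^{der}\backslash G_v/K_v]$ with
\begin{equation}\label{loctame}
\Tr_{U_v^1(0)/U_v^1(1)}\,y_v=\Hep_v(\mu_v(\pi_v))[1].
\end{equation}
For a square-free product $\fm$ of split primes outside $S$, let $z(\fm)$ be the cycle of the family that is $y_v$ at $v\mid\fm$ and $[1]$ elsewhere.

\begin{thm}[\textbf{tame relation}]\label{tame}
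The cycle $z(\fm)$ is defined over $E[\fm]$, and $z(1)=z$. For every split prime $v\notin S$ not dividing $\fm$,
\[\Tr_{E[\fm v]/E[\fm]}\,z(\fm v)=\Hep_v(\mathrm{Frob}_{v^+})\,z(\fm),\]
where $\mathrm{Frob}_{v^+}$ is the geometric Frobenius.
\end{thm}

\begin{proof}
The element $\det\mu_v(\pi_v)$ is $a/\overline{a}$ for the idele $a$ that is $\pi_v$ at $v^+$ and $1$ elsewhere. By (\ref{rec}), $\mu_v(\pi_v)$ therefore acts on $z(\fm)$ as $\mathrm{Frob}_{v^+}$. Now apply Lemma \ref{locglo} and (\ref{loctame}).
\end{proof}

\section{Norm relation}

\subsection{Abstract relation}
\label{absnormsec}

We use the notation of section \ref{local} again. The group $\mathbf{G}$ need not be split, and $\mu$ is now strictly dominant. Let $\mathbf{H}\subset\mathbf{G}$ be a smooth closed subgroup scheme satisfying the spherical condition $\mathrm{Lie}\,\mathbf{H}+\mathrm{Lie}\,\overline{\mathbf{B}}=\mathrm{Lie}\,\mathbf{G}$ over $\bO$. For $m\geq0$ put
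\[x_m=[\tau^m],\quad G_m=K\cap\tau^mK\tau^{-m},\quad H_m=H\cap G_m,\quad N_m=N\cap G_m.\]
Since $\mu$ is dominant, $N_m=\tau^m\mathbf{N}(\bO)\tau^{-m}$, and $\overline{\mathbf{B}}(\bO)$ fixes every $x_m$.

\begin{lem}[\textbf{comparison}]\label{comparison}
For $m\geq1$, the reduction of $G_m$ modulo $\pi$ lies in $\overline{\mathbf{B}}(\mathbb{F}_q)$, and $G_m=H_m\overline{\mathbf{B}}(\bO)=N_m\overline{\mathbf{B}}(\bO)$.
\end{lem}

\begin{proof}
Embed $\mathbf{G}$ in some $GL(L)$ over $\bO$, and take a basis of $L$ consisting of weight vectors for $\mu$. An element $g\in K$ lies in $G_m$ if and only if
\begin{equation}\label{entries}
\text{each entry of $g$ raising the weight by $j>0$ is divisible by $\pi^{mj}$.}
\end{equation}
Such a $g$ reduces into the parabolic subgroup of $\mu^{-1}$, which is $\overline{\mathbf{B}}$. For $\mathbf{Q}=\mathbf{H}$ or $\mathbf{N}$, the product map $\mathbf{Q}\times\overline{\mathbf{B}}\to\mathbf{G}$ has surjective differential, so it is smooth. Hensel's lemma gives $g=hb$ with $h\in\mathbf{Q}(\bO)$ and $b\in\overline{\mathbf{B}}(\bO)$. As $b\in G_m$, also $h\in G_m$.
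\end{proof}

In particular the groups $G_m$ decrease, so $H_{m+i}$ is the stabilizer of $x_{m+i}$ in $H_m$. Write $H^{der}=\mathbf{H}^{der}(F)$, and let $H_m^{ab}$ be the image of $H_m$ in $H/H^{der}$.

\begin{thm}[\textbf{abstract norm relation}]\label{absnorm}
For $m\geq1$ we have $[H_m:H_{m+i}]=D^i$ and
\[\sum_i\bigl(\Tr_{H_m/H_{m+i}}\,x_{m+i}\bigr)A_i=0\quad\text{in }R[G/K].\]
Hence, with $c(m,i)=D^i/[H_m^{ab}:H_{m+i}^{ab}]$,
\[\sum_ic(m,i)\bigl(\Tr_{H_m^{ab}/H_{m+i}^{ab}}\,x_{m+i}\bigr)A_i=0\quad\text{in }R[H^{der}\backslash G/K].\]
\end{thm}

\begin{proof}
Let $f_i$ be the sum of the $D^i$ points of the orbit $N_0x_i$. This orbit equals $Ix_i$, because $I=N_0(I\cap\overline{\mathbf{B}}(\bO))$. So $f_i$ is $I$-invariant, and $\ct(f_i)=D^ie^{i\mu}$. By (\ref{mult}), (\ref{root}) and Lemma \ref{vanish},
\begin{equation}\label{seedeq}
\sum_if_iA_i=0.
\end{equation}
Now $\tau^mf_i$ is the sum of the points of $N_mx_{m+i}$, and $N_mx_{m+i}=H_mx_{m+i}$ by Lemma \ref{comparison}. This gives the index, and translating (\ref{seedeq}) by $\tau^m$ gives the first relation. The second is its image, since the fibres of $H_m/H_{m+i}\to H_m^{ab}/H_{m+i}^{ab}$ have $c(m,i)$ elements.
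\end{proof}

We remark that (\ref{seedeq}) is the seed relation for $\mu$, evaluated at $[1]$.

\subsection{Realization}

In the notation of section \ref{global}, fix a place $v\notin S$, inert or split, that does not divide the discriminants of $V$ and $W$. Write $\bO=\bO_{F_v}$ and $\pi=\pi_v$, let $q$ be the size of the residue field, and let $R$ be a $\mathbb{Z}[q^{\pm1/2}]$-algebra. Choose a unit $\eta\in\bO_{E_v}$ with $\overline{\eta}=-\eta$, so that $\bO_{E_v}=\bO\oplus\bO\eta$.

The cycles are defined by means of a special basis, as in \cite{cornut2011,zhao}. Take an orthogonal $E_v$-basis $w_1,\dots,w_n$ of $W_v$ and a generator $u_n$ of $W_v^\perp$, on each of which the quadratic form takes a unit value. Put $u_{i-1}=\eta w_i$. Every unit of $\bO$ is a norm, so after rescaling $w_n,\dots,w_1$ in turn we have $\phi(w_i,w_i)=-\phi(u_i,u_i)$. Put
\[e_0=u_0,\qquad e_{\pm i}=\tfrac12(u_i\pm w_i)\quad(1\leq i\leq n).\]
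The vectors $e_{\pm i}$ are isotropic, and the pairs $e_i,e_{-i}$ span mutually orthogonal hyperbolic planes. The $e_j$ form a basis of the self-dual lattice $L=L_W\perp\bO u_n$, where $L_W=\bigoplus_i\bO_{E_v}w_i$. As in \cite[section 4.2]{zhao}, the level at $v$ is taken to be $K_v=SO(L)$.

We apply section \ref{absnormsec} to the group schemes $U(L_W)\subset SO(L)$, with $\mathbf{B}$ upper triangular and $\overline{\mathbf{B}}$ lower triangular in the basis $(e_n,\dots,e_{-n})$. Fix integers $0<s_1<\dots<s_n$, and define $\mu$ by $\mu(a)e_{\pm i}=a^{\pm s_i}e_{\pm i}$ and $\mu(a)e_0=e_0$. It is strictly dominant, and $\langle2\rho,\mu\rangle=\sum_j(2j-1)s_j$.

\begin{lem}[\textbf{spherical condition}]\label{spherical}
The group scheme $U(L_W)\cap\overline{\mathbf{B}}$ is trivial, and the spherical condition holds.
\end{lem}

\begin{proof}
Let $h$ be a point of the intersection over any $\bO$-algebra. Suppose that $h$ fixes $u_i$ and all $e_{\pm j}$ with $j>i$, as it does for $i=n$. Then $he_{-i}$ lies in the span of $e_{-i},\dots,e_{-n}$ and is orthogonal to $e_j$ for $j>i$, so it is a multiple of $e_{-i}$. Pairing with $u_i$ gives $he_{-i}=e_{-i}$. Thus $h$ also fixes $e_i$, $w_i$ and $u_{i-1}=\eta w_i$. By descending induction $h=1$. The two Lie algebras therefore meet trivially modulo $\pi$, and their ranks $n^2$ and $n^2+n$ add up to $\dim SO(V)$.
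\end{proof}

\begin{lem}[\textbf{conductor}]\label{conductor}
For $m\geq1$ we have $\det H_m=U_v^1(ms_1)$.
\end{lem}

\begin{proof}
Put $c=ms_1$ and let $h\in H_m$. By (\ref{entries}), $h$ preserves the $\bO$-span of $e_{-1},\dots,e_{-n}$ modulo $\pi^c$. The orthogonal projection $L\to L_W$ commutes with $h$, and sends the vectors $-2e_{-i}$ to
\[w_1-\eta w_2,\quad\dots,\quad w_{n-1}-\eta w_n,\quad w_n.\]
These form an $\bO_{E_v}$-basis of $L_W$. In this basis, $h$ is therefore congruent modulo $\pi^c$ to a matrix with entries in $\bO$. Hence $\det h\equiv\overline{\det h}=(\det h)^{-1}$, that is, $(\det h)^2\equiv1\bmod\pi^c$. By Lemmas \ref{comparison} and \ref{spherical} we have $h\equiv1\bmod\pi$. So $\det h+1$ is a unit, and $\det h\equiv1\bmod\pi^c$.

Conversely, let $t=1+a+b\eta$ have norm one, with $a,b\in\pi^c\bO$. Then $2a=b^2\eta^2-a^2$, so $a\in\pi^{2c}\bO$. Let $h\in U(L_W)$ multiply $w_1$ by $t$ and fix the other $w_i$. It fixes $e_{\pm i}$ for $i\geq2$, and
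\[(h-1)e_{\pm1}=\pm\tfrac12\bigl(a(e_1-e_{-1})+be_0\bigr),\qquad(h-1)e_0=ae_0+b\eta^2(e_1-e_{-1}).\]
The entries raising the weight by $s_1$ are multiples of $b$, and the entry raising it by $2s_1$ is a multiple of $a$. By (\ref{entries}) we have $h\in H_m$, and $\det h=t$.
\end{proof}

Let $z_m$ be the cycle of the family that is $x_m$ at $v$ and $[1]$ elsewhere. Write $\Hep_\mu=\sum_iA_iX^i$ as before, and put
\[E_m=E[v^{ms_1}],\qquad C=q^{\sum_{j=1}^n(2j-1)s_j-s_1}.\]

\begin{thm}[\textbf{norm relation}]\label{norm}
The family $(z_m)$ starts at $z_0=z$. For every $m\geq1$, the cycle $z_m$ is defined over $E_m$ and
\[\sum_iC^i\bigl(\Tr_{E_{m+i}/E_m}\,z_{m+i}\bigr)A_i=0.\]
\end{thm}

\begin{proof}
Lemma \ref{conductor} identifies $H_m^{ab}$ with $U_v^1(ms_1)$. In particular this group fixes the class of $x_m$ in $H_v^{der}\backslash G_v/K_v$. The norm one torus is smooth of dimension one over $\bO$, so $[U_v^1(c):U_v^1(c+1)]=q$ for $c\geq1$. Thus $c(m,i)=D^iq^{-is_1}=C^i$. Now apply Theorem \ref{absnorm} and Lemma \ref{locglo}.
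\end{proof}

\end{document}
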